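\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\C{\mathbb C}
\def\cT{\mathcal T}
\def\cP{\mathcal P}
\def\cQ{\mathcal Q}
\def\cO{\mathcal O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\Ks}{K^{\mathrm{sep}}}

\begin{document}
\title{Nonabelian $2$-descent and theta functions on arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dogra gave an explicit formula for the depth two, mod $2$ Kummer map of a hyperelliptic curve with a rational Weierstrass point. We give a formula for every smooth projective curve in characteristic different from $2$. The class of a point $z$ relative to a base point $b$ is a product of four theta functions of the Jacobian, evaluated at a half of $[z-b]$. The same functions describe the Kummer torsor with no divisibility condition on $[z-b]$, and iterating the construction reaches every depth. For plane quartics the formula is written in terms of bitangents.
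\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A descent can be carried out in practice only when its Kummer map can be written down. For the Jacobian of a hyperelliptic curve, the mod $2$ Kummer map is the $(x-T)$ map of Cassels and Schaefer \cite{schaefer}. Bruin, Poonen and Stoll developed the corresponding theory for general curves \cite{BPS}.

The Chabauty--Kim method replaces the Tate module of the Jacobian by a nilpotent quotient of the fundamental group. For curves of genus at least two over $\Q$, Zehavi has shown that it produces finite sets in sufficiently large depth \cite{zehavi}, but computations take place in small depth. In depth two the new graded piece comes from the exterior square of the Tate module. Dogra \cite[Theorem 2]{dogra1} made the associated mod $2$ cohomology group and Kummer map explicit for hyperelliptic curves with a rational Weierstrass point. He used this to find the rational points on $y^2-y=x^5-x$.

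Dogra's construction rests on the conics which relate the square roots of $x-\alpha$ and $x-\beta$ for two branch points $\alpha$ and $\beta$. The purpose of this paper is to remove the hypothesis that the curve is hyperelliptic, together with the hypotheses on the points. The conics are replaced by the theorem of the square.

\subsection{Nonabelian $2$-descent for arbitrary curves}
Let $K$ be a field of characteristic different from $2$. Let $X/K$ be a smooth projective geometrically connected curve of genus $g\geq 1$, with Jacobian $J$ and canonical class $K_X$. Let $o,b,z\in X(K)$. The point $o$ is a puncture. We allow $b$ or $z$ to equal $o$, in which case it is understood as a tangential base point. Thus no rational point other than $b$ and $z$ is needed.

Let $\Pi$ be the pro-$2$ fundamental group of $X_{\Ks}-\{o\}$ based at $b$, and let $\Phi$ be its Frattini subgroup. Put
\[
\Gamma:=\Pi/\Phi^2[\Phi,\Pi],\qquad M:=\Phi/\Phi^2[\Phi,\Pi].
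\]
Then we have central extensions
\[
1\to M\to\Gamma\to J[2]\to 1,\qquad 1\to\wedge^2J[2]\to\Gamma\to J[4]\to 1.
\]
When $X$ is hyperelliptic and $o$ is a Weierstrass point, $\Gamma$ is the group studied in \cite{dogra1}. The torsor of paths from $b$ to $z$ gives a class $\kappa_{\Gamma,b}(z)\in H^1(K,\Gamma)$. It lifts to $H^1(K,\wedge^2J[2])$ exactly when $[z-b]\in 4J(K)$.

The role of the branch points is taken by the set
\[
\cT:=\{\lambda\in\Pic^{g-1}(X_{\Ks}):2\lambda=K_X+b-o\},
\]
which is an affine space over $\F_2$ with translation group $J[2]$. When $o=b$ it is the set of theta characteristics. For $\lambda\in\cT$, let $\theta_\lambda$ be a theta function on $J$ with divisor
\[
\Theta_\lambda:=\{a\in J:h^0(\lambda+a)>0\}.
\]
Let $\cP$ be the set of affine planes in $\cT$, each of which has four elements. Let $\cQ$ be the set consisting of the pairs of distinct parallel planes, and of the triples of planes with empty symmetric difference. Write $K_\cP$ and $K_\cQ$ for the corresponding \'etale algebras. Define $\Nm:K_\cP^\times\to K_\cQ^\times$ by $\Nm(u)_q=\prod_{A\in q}u_A$, and put
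\[
Z:=\{(\xi,\rho)\in K_\cP^\times\times K_\cQ^\times:(\xi,\rho)=(u^2,\Nm u)\text{ for some }u\in(K_\cP\otimes\Ks)^\times\}.
\]
Finally, let $X_N\subset J$ be the preimage of $\{[P-b]:P\in X\}$ under multiplication by $N$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There is an isomorphism
\[
H^1(K,\wedge^2J[2])\simeq Z/\{(u^2,\Nm u):u\in K_\cP^\times\}.
\]
\item Suppose that $[z-b]=4h'$ with $h'\in J(K)$, and put $h=2h'$. Then a lift of $\kappa_{\Gamma,b}(z)$ to $H^1(K,\wedge^2J[2])$ is represented by the pair $(\xi,\rho)$ with
\[
\xi_A=\prod_{\lambda\in A}\frac{\theta_\lambda(h)}{\theta_\lambda(0)}.
\]
For $q\in\cQ$, the product $\prod_{A\in q}\xi_A$, as a function of $h'\in X_4$, is the square of a rational function on $X_4$ equal to $1$ at the origin. The value of that function at $h'$ is $\rho_q$.
\end{enumerate}
\end{theorem}

The theta values are defined precisely in \S\ref{subsec:class}. If one of them vanishes it is replaced by a leading coefficient, so no curves or points are excluded. Part (1) is formal, and is of the same kind as the description of $H^1(K,E[n])$ in \cite{CFOSS}. The content of the theorem is part (2). We deduce it from the following description of the whole $\Gamma$-cover.

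Let $e:J[2]\times J[2]\to\F_2$ be the Weil pairing. For $\eta,\eta'\in J[2]$, let $\varepsilon_{\eta,\eta'}:M\to\F_2$ be the character determined by
\[
\varepsilon_{\eta,\eta'}(\gamma^2)=e(\eta,\overline\gamma)\,e(\eta',\overline\gamma)\qquad(\gamma\in\Gamma),
\]
where $\overline\gamma$ is the image of $\gamma$ in $J[2]$. By the theorem of the square, there is a rational function $F_{\lambda,\eta,\eta'}$ on $J_{\Ks}$ with
\[
\dv F_{\lambda,\eta,\eta'}=\Theta_\lambda-\Theta_{\lambda+\eta}-\Theta_{\lambda+\eta'}+\Theta_{\lambda+\eta+\eta'}.
\]

\begin{theorem}\label{thm:cover}
\begin{enumerate}
\item For every $\lambda\in\cT$, the function $F_{\lambda,\eta,\eta'}$ restricts to a nonzero rational function on $X_{2,\Ks}$. Its square root defines the double cover attached to $\varepsilon_{\eta,\eta'}$. These square roots generate the function field of the $\Gamma$-cover of $X_{\Ks}$ over $\Ks(X_2)$.
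\item Suppose that $[z-b]=2h$ with $h\in J(K)$. Then $\kappa_{\Gamma,b}(z)$ has a lift to $H^1(K,M)$ with the following property. For every triple $(\lambda,\eta,\eta')$, with field of definition $L$, its image under $\varepsilon_{\eta,\eta'}$ in $L^\times\otimes\F_2$ is
\[
F_{\lambda,\eta,\eta'}(h)/F_{\lambda,\eta,\eta'}(0).
\]
\end{enumerate}
\end{theorem}

Proposition \ref{prop:torsor} gives the torsor $\kappa_{\Gamma,b}(z)$ for every $z$, with no divisibility assumption. In the setting of \cite{dogra1}, the element found there is $F+2+F^{-1}$ for one of the functions $F$ above (see \S\ref{subsec:hyp}).

An \'etale cover of a hyperelliptic curve is rarely hyperelliptic. Since Theorem \ref{thm:cover} holds for all curves, it can be applied to covers. Let $G$ be the pro-$2$ fundamental group of $X_{\Ks}$, and let $D_n(G)$ be its Zassenhaus filtration.

\begin{theorem}\label{thm:depth}
Suppose that $g\geq 2$, and put $\Omega_1=\Ks(X_2)$. For $n\geq2$, define $\Omega_n$ recursively as follows. Take the pointed \'etale covers of $X_{\Ks}$ attached to the subgroups of index $2^{n-2}$ in $G$, with $o=b$ on each. Their functions $F_{\lambda,\eta,\eta'}$ with $e(\eta,\eta')=0$ lie in $\Omega_{n-1}$, and $\Omega_n$ is obtained by adjoining their square roots.

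Then $\Omega_n$ is the function field of a pointed \'etale Galois cover of $X_{\Ks}$ which descends to $K$, and which dominates the cover with group $G/D_{n+1}(G)$.
\end{theorem}

The methods of \cite{dogra1} were refined in \cite{dogra2}. Berry extended the description of the cohomology group to hyperelliptic curves of even degree \cite{berry1}, and treated the depth three group in odd degree \cite{berry2}. All of these papers concern hyperelliptic curves. For the projective line with finitely many points removed, the pro-$\ell$ tower was described by iterated radicals by Anderson and Ihara \cite{AI}. Theorem \ref{thm:depth} is a counterpart in higher genus for $\ell=2$.

One ingredient of the proof is that $\theta_\lambda$ vanishes to even order on $X_2$ away from the fibre over $o$. Over $\C$ this is a classical phenomenon. It is visible in the Schottky--Jung relations for a double cover with two branch points \cite[Chapter V]{fay}, and the resulting square roots occur in physics as correlators of spin fields \cite{AS}. We prove it by the method Mumford used for theta characteristics \cite{mumford:theta}. What we add is the identification of the resulting covers with the $\Gamma$-cover, and its arithmetic consequences.

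The results have limits. For $n\geq3$, Theorem \ref{thm:depth} uses Jacobians of covers, and gives a cover dominating the one with group $G/D_{n+1}(G)$ rather than that cover itself. We have no analogue of Theorem \ref{thm:cover} at odd primes. We do not carry out a Selmer group computation for a particular curve.

\subsection{Notation}\label{subsec:notation}
We write $\Gal(K)$ for $\Gal(\Ks|K)$. For a finite $\Gal(K)$-set $S$, the \'etale algebra $K_S$ is the algebra of equivariant maps $S\to\Ks$. The field $K(\cT)$ is the smallest extension of $K$ over which all elements of $\cT$ are defined.

Fix $K$-rational local parameters $t_b$ and $t_z$ at $b$ and $z$. The $\Gamma$-cover has ramification index $2$ above $o$ and is \'etale elsewhere. We may therefore realise its function field as a subfield
\[
\Omega\subset\Ks((t_b^{1/2})).
\]
The group $\Gal(K)$ acts on the coefficients of series. This action preserves $\Omega$, since $\Gamma$ is a characteristic quotient of $\Pi$. Expansion at the origin gives inclusions $\Ks(X_2)\subset\Ks(X_4)\subset\Omega$.

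The class $\kappa_{\Gamma,b}(z)$ is that of the $\Gamma$-torsor of $\Ks(X)$-embeddings
\[
j:\Omega\to\Ks((t_z^{1/2})),
\]
on which $\sigma\in\Gal(K)$ acts by $\sigma\cdot j=\sigma j\sigma^{-1}$. This is the usual definition when $b,z\neq o$. Otherwise it is the definition with tangential base points \cite[\S 15]{deligne}.

We call $\varphi\in\Omega^\times$ \emph{normalised} if its leading coefficient is $1$. We write $\varphi[j]$ for the leading coefficient of $j(\varphi)$. This is multiplicative in $\varphi$, and
\begin{equation}\label{eqn:equivariance}
\sigma(\varphi[j])=(\sigma\varphi)[\sigma\cdot j].
\end{equation}
If $\varphi\in\Ks(X_N)$ with $N=2$ or $4$, then $\varphi[j]$ depends only on the point $a\in X_N$ above $z$ determined by $j$, and we also write $\varphi[a]$. It equals $\varphi(a)$ when $\varphi$ has no zero or pole at $a$. Ratios such as $F(h)/F(0)$ always mean $F[h]$ for the normalised multiple of $F$.

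\section{Galois cohomology of the exterior square}\label{sec:cohomology}

The group $\Pi$ is a free pro-$2$ group on generators $x_1,\ldots,x_{2g}$. Hence $M$ has a basis consisting of the $x_i^2$ and the $[x_i,x_j]$ with $i<j$. The commutators span the subgroup $\wedge^2J[2]$. For a character $\varepsilon:M\to\F_2$, put
\[
q_\varepsilon(\overline\gamma):=\varepsilon(\gamma^2).
\]
Since $(\gamma\delta)^2=\gamma^2\delta^2[\gamma,\delta]$ in $\Gamma$, this is a quadratic form on $J[2]$, with polar form $\varepsilon([\gamma,\delta])$. The basis shows that $\varepsilon\mapsto q_\varepsilon$ is an isomorphism from $\Hom(M,\F_2)$ to the space of all quadratic forms on $J[2]$.

In particular the characters $\varepsilon_{\eta,\eta'}$ are well defined. They are symmetric and bilinear in $(\eta,\eta')$, and they span $\Hom(M,\F_2)$. The restriction of $\varepsilon_{\eta,\eta'}$ to $\wedge^2J[2]$ is
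\[
a\wedge a'\mapsto e(\eta,a)e(\eta',a')+e(\eta,a')e(\eta',a).
\]
This is the pairing with $\eta\wedge\eta'$, under the perfect pairing induced on $\wedge^2J[2]$ by $e$.

For a plane $A=\lambda+\langle\eta,\eta'\rangle$ in $\cT$, put $d(A):=\eta\wedge\eta'$.

\begin{lemma}\label{lemma:presentation}
The map $d:\F_2[\cP]\to\wedge^2J[2]$ is surjective. Its kernel is spanned by the sums $\sum_{A\in q}[A]$ for $q\in\cQ$.
\end{lemma}
\begin{proof}
Parallel planes have the same image. If three planes have empty symmetric difference, any two of them meet in two points. They are therefore the pairwise unions of three parallel lines. Their images have the form $\eta\wedge\eta'$, $\eta''\wedge\eta'$ and $(\eta+\eta'')\wedge\eta'$, with sum zero. So $d$ factors through the quotient $R$ of $\F_2[\cP]$ by the stated sums.

For independent $\eta,\eta'$, let $s(\eta,\eta')\in R$ be the common class of the planes with direction $\langle\eta,\eta'\rangle$. For dependent $\eta,\eta'$, put $s(\eta,\eta')=0$. Then $s$ is symmetric, and $s(\eta,\eta')$ depends on $\eta$ only modulo $\eta'$. The identity
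\[
s(\eta+\eta'',\eta')=s(\eta,\eta')+s(\eta'',\eta')
\]
is therefore immediate when $\eta,\eta',\eta''$ are dependent. When they are independent, it is the relation given by three parallel lines with direction $\eta'$. Thus $s$ is bilinear and alternating, and it induces an inverse to $d:R\to\wedge^2J[2]$.
\end{proof}

\begin{proposition}\label{prop:cohomology}
Part (1) of Theorem \ref{thm:main} holds. The pair $(\xi,\rho)\in Z$ corresponds to the torsor
\[
\{u\in(\Ks{}^{\times})^{\cP}:u^2=\xi,\ \Nm u=\rho\},
\]
on which $\wedge^2J[2]$ acts by multiplying $u_A$ by the sign character attached to $d(A)$. Forgetting $\rho$ gives a homomorphism
\[
H^1(K,\wedge^2J[2])\to\Ker\bigl(K_\cP^\times\otimes\F_2\stackrel{\Nm}{\longrightarrow}K_\cQ^\times\otimes\F_2\bigr),
\]
whose kernel is contained in the finite group $H^1(\Gal(K(\cT)|K),\wedge^2J[2])$.
\end{proposition}
\begin{proof}
Let $C$ be the image of $(\Ks{}^{\times})^{\cP}$ under $u\mapsto(u^2,\Nm u)$, so that $Z=H^0(K,C)$. The kernel of this map consists of the $u\in\mu_2^{\cP}$ with $\Nm u=1$. By Lemma \ref{lemma:presentation} and the self-duality of $\wedge^2J[2]$, we obtain an exact sequence
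\[
0\to\wedge^2J[2]\to(\Ks{}^{\times})^{\cP}\to C\to 0.
\]
The middle term has trivial $H^1$, by Shapiro's lemma and Hilbert's Theorem 90. The first two assertions follow.

The map $(\xi,\rho)\mapsto\xi$ is induced by the inclusion of $\wedge^2J[2]$ in $\mu_2^{\cP}$. Over $K(\cT)$ both modules are trivial and the inclusion splits. So a class in the kernel restricts to zero over $K(\cT)$, and the last assertion follows by inflation and restriction.
\end{proof}

\section{The nonabelian theta map}\label{sec:theta}

The main step is geometric. Until \S\ref{subsec:class}, let $(X,o)$ be a pointed curve of genus $g\geq1$ over an algebraically closed field $k$ of characteristic different from $2$. Put
\[
Y:=\{a\in J:2a=[P-o]\text{ for some }P\in X\}.
\]
This is a connected \'etale cover of $X$, whose group $J[2]$ acts by translation. Let $Y^\circ$ be the preimage of $X-\{o\}$. It is the cover attached to $\Phi$. For a theta characteristic $\kappa$, define $\Theta_\kappa$ and $F_{\kappa,\eta,\eta'}$ as in the introduction.

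\begin{proposition}\label{prop:geometric}
For every theta characteristic $\kappa$ and all $\eta,\eta'\in J[2]$, the function $F_{\kappa,\eta,\eta'}$ restricts to an element of $k(Y)^\times$. Its square root defines the \'etale double cover of $Y^\circ$ attached to the character $\varepsilon_{\eta,\eta'}$ of $\Phi$.
\end{proposition}

The characters $\varepsilon_{\eta,\eta'}$ are invariant under conjugation, so this statement does not depend on a base point. We first show that the cover is \'etale, in a form valid in families. We then identify it on one curve of each genus, and finally deform.

\subsection{The theta divisor on $Y$}

\begin{lemma}\label{lemma:proper}
The curve $Y$ is not contained in any $\Theta_\kappa$.
\end{lemma}
\begin{proof}
Since $Y$ is stable under $J[2]$, it would otherwise lie in $\Theta_{\kappa+\zeta}$ for all $\zeta\in J[2]$. The sections of $\cO(2\Theta_\kappa)$ with divisors $2\Theta_{\kappa+\zeta}$ span a nonzero subspace stable under the theta group. As the characteristic is not $2$, the theta group acts irreducibly on $H^0(J,\cO(2\Theta_\kappa))$ \cite[\S1, Theorem 2]{mumford:equations}. Hence $Y$ would lie in the base locus of $|2\Theta_\kappa|$, which is empty.
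\end{proof}

\begin{lemma}\label{lemma:pfaffian}
Let $R$ be a strictly henselian local ring in which $2$ is invertible. Let $C/R$ be a smooth projective curve of genus $g$, with disjoint sections $P$ and $o$. Let $N$ be a line bundle on $C$ with $N^{\otimes2}\simeq\omega_{C/R}(P-o)$. Then the pullback of the theta divisor along $N:\Spec R\to\Pic^{g-1}_{C/R}$ is defined by the square of an element of $R$.
\end{lemma}
\begin{proof}
The pullback is defined by the determinant of any map between free modules of the same finite rank which computes $R\Gamma(C,N)$. We construct such a map.

Put $L=N(o)$, so that $L$ has degree $g$ and $L^{\otimes2}\simeq\omega_{C/R}(P+o)$. Let $D$ be a sum of $m\geq g$ pairwise disjoint sections which miss $P$ and $o$. Put
\[
L_0=L(-D-P-o),\qquad W=H^0(C,L(D)/L_0).
\]
Then $W$ is free of rank $2m+2$. Since $L(D)\otimes L_0\simeq\omega_{C/R}$, the sum of the residues of $ss'$ along $D+P+o$ defines a perfect symmetric pairing $(s,s')$ on $W$.

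The module $A=H^0(C,L(D))$ is free of rank $m+1$, and $H^1(C,L(D))=0$. Since $L_0$ has negative degree, $A$ embeds in $W$ as a direct summand. It is Lagrangian by the residue theorem. We also have direct summands
\[
B=H^0(L(-P-o)/L_0)\ \subset\ B'=H^0(N/L_0)\ \subset\ B^\perp=H^0(L/L_0),
\]
of ranks $m$, $m+1$ and $m+2$. Here $B$ is isotropic, and $B'=B\oplus Rv$ with $v$ supported at $P$ and $(v,v)\in R^\times$. The exact sequence $0\to N\to L(D)\to L(D)/N\to0$ shows that the map
\[
A\to W/B'
\]
computes $R\Gamma(C,N)$.

Every unit of $R$ is a square, so $B^\perp/B$ is a hyperbolic plane. Hence $B$ lies in two Lagrangians, one in each of the two families. Let $B_+$ be the one in the family of $A$. Over the residue field, the Lagrangians complementary to $A$ and those complementary to $B_+$ form nonempty open subsets of the same irreducible variety. The Lagrangians complementary to $B_+$ form an affine space over $R$, and the residue field is infinite. So there is a Lagrangian $E\subset W$ complementary to both $A$ and $B_+$.

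Choose a basis $e_0,\ldots,e_m$ of $B_+$ such that $e_1,\ldots,e_m$ is a basis of $B$. Let $f_0,\ldots,f_m$ be the dual basis of $E$. Then $A$ is the graph of a map $B_+\to E$ whose matrix $S$ is alternating. We have $B^\perp=B\oplus Re_0\oplus Rf_0$. Since $(v,v)$ is a unit, we may rescale $v$ so that $v\equiv e_0-cf_0$ modulo $B$, with $c\in R^\times$. Thus $W/B'$ has basis $f_0,\ldots,f_m$, and $e_0=cf_0$ in this quotient.

The matrix of $A\to W/B'$ is therefore obtained from $S$ by adding $c$ to the $(0,0)$ entry. Its determinant is
\[
\det S+c\det S',
\]
where $S'$ is obtained from $S$ by deleting row and column $0$. One of the alternating matrices $S$ and $S'$ has odd size, and so has determinant zero. The determinant of the other is the square of its Pfaffian.
\end{proof}

If $a\in Y^\circ$ lies above $P$, then $2(\kappa+a)=K_X+P-o$. So Lemma \ref{lemma:pfaffian} shows that $\Theta_\kappa$ meets $Y^\circ$ with even multiplicities.

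\subsection{A hyperelliptic computation}

\begin{lemma}\label{lemma:hyperelliptic}
Proposition \ref{prop:geometric} holds for the curve $y^2=f(x)=\prod_{i=1}^{2g+1}(x-\alpha_i)$ with $o=\infty$.
\end{lemma}
\begin{proof}
Put $\eta_i=[(\alpha_i,0)-\infty]$. These classes span $J[2]$, their sum is zero, and $e(\eta_i,\eta_j)=1$ for $i\neq j$. Choose square roots $u_i$ of $x-\alpha_i$ with $\prod u_i=y$. The field $k(u)=k(u_1,\ldots,u_{2g+1})$ has degree $2^{2g}$ over $k(X)$.

We recall how to halve the generic point $P=(x,y)$; the formula is due to Zarhin \cite{zarhin}. Define polynomials $U,V$ over $k(u)$ by
\[
\prod_i(T+u_i)=V(x-T^2)+T\,U(x-T^2).
\]
Then $\deg V\leq g$, and $U$ has degree $g$ and leading coefficient $\pm1$. Multiplying this identity by its image under $T\mapsto -T$ gives
\[
f(s)=V(s)^2+(s-x)U(s)^2.
\]
On the curve $t^2=f(s)$ over $k(u)$, the function $t-V(s)$ therefore has divisor $P+2D-(2g+1)\infty$. Here $D$ is effective of degree $g$, and its $s$-coordinates are the roots of $U$. So $[g\infty-D]$ is a point of $Y$ above $P$, and comparing degrees gives $k(Y)=k(u)$. Putting $T=\pm u_i$ in the definition of $U$ and $V$ gives
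\[
U(\alpha_i)=\prod_{l\neq i}(u_i+u_l).
\]
Since $\dv(x-\alpha_i)=2((\alpha_i,0)-\infty)$, the Kummer-theoretic description of the Weil pairing shows that the translation $t_\zeta$ by $\zeta\in J[2]$ multiplies $u_i$ by $(-1)^{e(\eta_i,\zeta)}$.

Put $\kappa_0=(g-1)\infty$. Let $\varphi_i$ be the rational function on $J$ which sends $[P_1+\cdots+P_g-g\infty]$ to $\prod_l(x(P_l)-\alpha_i)$. Its divisor is $2\Theta_{\kappa_0+\eta_i}-2\Theta_{\kappa_0}$, and its restriction to $Y$ is $\pm U(\alpha_i)$. For $i\neq j$, the function $t_{\eta_j}^*\varphi_i/\varphi_i$ has the same divisor as $F_{\kappa_0,\eta_i,\eta_j}^2$. Translation by $\eta_j$ fixes $u_j$ and negates the other $u_l$. So on $Y$ we have
\[
\frac{t_{\eta_j}^*\varphi_i}{\varphi_i}=\frac{u_i-u_j}{u_i+u_j}=\frac{\alpha_j-\alpha_i}{(u_i+u_j)^2}.
\]
Hence, up to constant factors,
\begin{equation}\label{eqn:hyp}
F_{\kappa_0,\eta_i,\eta_j}|_Y=(u_i+u_j)^{-1}\quad(i\neq j),\qquad
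F_{\kappa_0,\eta_i,\eta_i}|_Y=\prod_{l\neq i}(u_i+u_l)^{-1}.
\end{equation}

Let $i\neq j$ and $w^2=u_i+u_j$. The function $u_i+u_j$ has a simple pole, so $w\notin k(Y)$. Since $(u_i+u_j)(u_i-u_j)$ is a nonzero constant, $u_i+u_j$ is a unit on $Y^\circ$ whose class modulo squares is fixed by $J[2]$. Thus $k(Y)(w)$ is Galois over $k(X)$ and unramified away from $\infty$. Its group is a central extension of $J[2]$ by $\Z/2\Z$, so it corresponds to a character $\varepsilon$ of $M$.

To compute $q_\varepsilon$, let $\tau$ lift $t_\zeta$.
\begin{itemize}
\item If $\tau$ fixes $u_i$ and $u_j$, then $\tau w=\pm w$, and so $\tau^2w=w$.
\item If $\tau$ negates exactly one of them, then $\tau w=c/w$ for a constant $c$, and so $\tau^2w=w$.
\item If $\tau$ negates both, then $\tau w=\pm\sqrt{-1}\,w$, and so $\tau^2w=-w$.
\end{itemize}
Hence $q_\varepsilon(\zeta)=e(\eta_i,\zeta)e(\eta_j,\zeta)$, that is, $\varepsilon=\varepsilon_{\eta_i,\eta_j}$. This proves the proposition for $(\kappa_0,\eta_i,\eta_j)$ with $i\neq j$. The case $i=j$ follows from \eqref{eqn:hyp}, because $\sum_{l\neq i}\eta_l=\eta_i$.

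Finally, comparing divisors gives the following identities up to constants:
\begin{gather*}
F_{\kappa+\zeta,\eta,\eta'}=t_\zeta^*F_{\kappa,\eta,\eta'},\qquad F_{\kappa,\eta,\eta'}=F_{\kappa,\eta',\eta},\\
F_{\kappa,\eta+\eta'',\eta'}=F_{\kappa,\eta,\eta'}\,F_{\kappa+\eta,\eta'',\eta'}.
\end{gather*}
The first extends the result to all $\kappa$, since the covers in question are stable under translation. The other two extend it to all $\eta$ and $\eta'$, since $\varepsilon_{\eta,\eta'}$ is symmetric and bilinear.
\end{proof}

\subsection{Deformation to an arbitrary curve}

\begin{proof}[Proof of Proposition \ref{prop:geometric}]
The moduli stack $\mathcal M_{g,1}$ over $\Z[1/2]$ is smooth and connected \cite{DM}. By Lemma \ref{lemma:hyperelliptic}, the proposition holds at one of its geometric points. The stack has an \'etale cover by connected regular schemes $S$ over which the $2$-torsion of the Jacobian and the scheme of theta characteristics are constant. It is enough to show that, for such an $S$, the proposition holds either at all geometric points or at none. This question is Zariski local on $S$.

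Let $(\mathcal X,o)$ be the curve over $S$, with Jacobian $\mathcal J$. Let $\mathcal Y^\circ\to\mathcal X-o$ be the relative version of $Y^\circ$, and fix $\kappa,\eta,\eta'$. The divisor
\[
\Theta_\kappa-\Theta_{\kappa+\eta}-\Theta_{\kappa+\eta'}+\Theta_{\kappa+\eta+\eta'}
\]
is principal on each fibre of $\mathcal J\to S$. After shrinking $S$, it is therefore the divisor of a function $F$. By Lemma \ref{lemma:proper}, none of the four theta divisors contains a fibre of $\mathcal Y^\circ\to S$.

The scheme $\mathcal Y^\circ$ is regular. Apply Lemma \ref{lemma:pfaffian} to its strict henselisations at points of codimension one. This shows that $\dv(F|_{\mathcal Y^\circ})=2E$ for a Cartier divisor $E$ whose support contains no fibre. The line bundle $\cO(E)$, with the trivialisation of its square given by $F$, defines an \'etale double cover $\mathcal Z\to\mathcal Y^\circ$. On each geometric fibre, $\mathcal Z$ is the cover defined by the square root of the restriction of $F$.

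We now use the specialisation theorem \cite[Expos\'e XIII, 2.9 and 2.10]{SGA1}. For the complement of a section in a smooth proper curve, over a base on which $2$ is invertible, the specialisation maps between the pro-$2$ fundamental groups of the geometric fibres are isomorphisms. They are compatible with the monodromy of finite \'etale covers of the total space whose monodromy group is a $2$-group.

This applies to $\mathcal Z\to\mathcal Y^\circ\to\mathcal X-o$, which is a tower of double covers. So specialisation respects the map $\Pi\to J[2]$ defined by $\mathcal Y^\circ$, and the character of $\Phi$ defined by $\mathcal Z$. It also respects $\varepsilon_{\eta,\eta'}$, which is defined in terms of the map $\Pi\to J[2]$ and the Weil pairing. Hence the two characters agree at a given geometric point of $S$ if and only if they agree at the geometric generic point.
\end{proof}

\subsection{Explicit formula for the Kummer class}\label{subsec:class}
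We return to the setting of the introduction. Choose $a_0\in J(\Ks)$ with $2a_0=[b-o]$. Translation by $a_0$ is an isomorphism of covers $X_2\to Y$. It carries $\Theta_\lambda$ to $\Theta_{\lambda-a_0}$, and $\lambda-a_0$ is a theta characteristic. Passing from $\Ks$ to its algebraic closure changes neither the pro-$2$ fundamental group nor the property of a function being a square. So Proposition \ref{prop:geometric} gives the first two assertions of Theorem \ref{thm:cover}(1). The third follows because the $\varepsilon_{\eta,\eta'}$ span $\Hom(M,\F_2)$.

For a triple $p=(\lambda,\eta,\eta')$, write $\varepsilon_p=\varepsilon_{\eta,\eta'}$. From now on $F_p\in\Ks(X_2)$ denotes the normalised restriction of $F_{\lambda,\eta,\eta'}$, and $w_p\in\Omega$ its normalised square root. These are unique, so
\begin{equation}\label{eqn:w}
\sigma w_p=w_{\sigma p}\quad(\sigma\in\Gal(K)),\qquad \mu w_p=(-1)^{\varepsilon_p(\mu)}w_p\quad(\mu\in M).
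\end{equation}
Call a set $I$ of triples a \emph{relation} if $\sum_{p\in I}\varepsilon_p=0$. Then $R_I:=\prod_{p\in I}w_p$ is fixed by $M$. It is therefore the normalised square root of $\prod_{p\in I}F_p$ in $\Ks(X_2)$.

\begin{proposition}\label{prop:torsor}
For every $z\in X(K)$, the torsor $\kappa_{\Gamma,b}(z)$ is the set of tuples $(h,(c_p)_p)$, with $h\in J(\Ks)$ and $c_p\in\Ks$, such that
\[
2h=[z-b],\qquad c_p^2=F_p[h],\qquad\prod_{p\in I}c_p=R_I[h]\quad\text{for every relation }I.
\]
An element $\sigma\in\Gal(K)$ sends $(h,(c_p)_p)$ to $(\sigma h,(\sigma c_{\sigma^{-1}p})_p)$.
\end{proposition}
\begin{proof}
Send an embedding $j$ to the point $h\in X_2$ that it determines, together with the numbers $c_p=w_p[j]$. This map is Galois equivariant by \eqref{eqn:equivariance} and \eqref{eqn:w}. For fixed $h$, the embeddings form a torsor under $M$. The solutions $(c_p)$ form a torsor under the group of sign changes which respect all relations. Since the $\varepsilon_p$ span $\Hom(M,\F_2)$, they identify $M$ with this group. So the map is a bijection.
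\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}(2)]
When $h\in J(K)$, the tuples with first entry $h$ form an $M$-torsor over $K$ which induces $\kappa_{\Gamma,b}(z)$. Over the field of definition of $p$, its pushout along $\varepsilon_p$ is the torsor of square roots of $F_p[h]$.
\end{proof}

We now define the theta values in Theorem \ref{thm:main}. Pullback by $[2]$ kills the $2$-torsion of $\Pic^0(J)$, so the divisors $[2]^*\Theta_\lambda$ are all linearly equivalent. Their common class is Galois invariant. As $J$ is projective and has a rational point, this class contains a $K$-rational divisor $D$ whose support misses the origin.

Let $\vartheta_\lambda\in\Ks(X_4)$ be the normalised restriction of a function with divisor $[2]^*\Theta_\lambda-D$. Then $\sigma\vartheta_\lambda=\vartheta_{\sigma\lambda}$. For $h=2h'$ we set
\[
\theta_\lambda(h)/\theta_\lambda(0):=\vartheta_\lambda[h'].
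\]
These values form an element of the algebra $K_\cT$, of degree $4^g$. A different choice of $D$ multiplies them by a common factor $c\in K^\times$. This multiplies $(\xi,\rho)$ by $(u^2,\Nm u)$ with $u=c^2$.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $A=\lambda+\langle\eta,\eta'\rangle$ be a plane, and put $p=(\lambda,\eta,\eta')$. Comparing divisors on $J$ and leading coefficients gives the identity
\[
\prod_{\nu\in A}\vartheta_\nu=F_p\cdot(\vartheta_{\lambda+\eta}\vartheta_{\lambda+\eta'})^2
\]
in $\Ks(X_4)$. So the left side has a normalised square root $v_A\in\Omega$. We have $\sigma v_A=v_{\sigma A}$. By \eqref{eqn:w}, the group $\wedge^2J[2]=\Gal(\Omega|\Ks(X_4))$ acts on $v_A$ through the sign character attached to $d(A)$.

For $q\in\cQ$, Lemma \ref{lemma:presentation} now shows that $\prod_{A\in q}v_A$ lies in $\Ks(X_4)$. It is the square root in the statement, and $\rho_q=(\prod_{A\in q}v_A)[h']$.

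The embeddings $j$ which determine the point $h'\in X_4(K)$ form a $\wedge^2J[2]$-torsor inducing $\kappa_{\Gamma,b}(z)$. The map $j\mapsto(v_A[j])_A$ takes this torsor to the set of $u$ with $u^2=\xi$ and $\Nm u=\rho$. In particular $(\xi,\rho)\in Z$. The map is equivariant for $\Gal(K)$ and for $\wedge^2J[2]$, so it is an isomorphism of torsors. We conclude by Proposition \ref{prop:cohomology}.
\end{proof}

\section{$2$-descent in higher depth}\label{sec:depth}

Let $g\geq2$, and let $\mathfrak I$ be the augmentation ideal of $\F_2[\![G]\!]$. By definition,
\[
D_n(G)=\{\gamma\in G:\gamma-1\in\mathfrak I^n\}.
\]
The group $D_2(G)$ is the Frattini subgroup, and $D_3(G)=D_2(G)^2[D_2(G),G]$.

\begin{lemma}\label{lemma:closed}
The function field of the $G/D_3(G)$-cover is generated over $\Ks(X_2)$ by the square roots of the $F_{\lambda,\eta,\eta'}$ with $e(\eta,\eta')=0$.
\end{lemma}
\begin{proof}
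The group $G/D_3(G)$ is the quotient of $\Gamma$ by the inertia group at $o$. This inertia group is generated by $\iota=\sum a_i\wedge b_i$, where $a_i,b_i$ is a symplectic basis of $J[2]$. We have $\varepsilon_{\eta,\eta'}(\iota)=e(\eta,\eta')$.

The characters of $M$ which kill $\iota$ are spanned by the $\varepsilon_{\eta,\eta'}$ with $\eta,\eta'$ orthogonal basis vectors, possibly equal, together with the sums
\[
\varepsilon_{a_i,b_i}+\varepsilon_{a_j,b_j}=\varepsilon_{a_i+a_j,b_i+b_j}+\varepsilon_{a_i,b_j}+\varepsilon_{a_j,b_i}\qquad(i\neq j).
\]
All three pairs on the right are orthogonal. The lemma now follows from Theorem \ref{thm:cover}(1).
\end{proof}

\begin{lemma}\label{lemma:zassenhaus}
For every $m\geq1$ we have $\bigcap_{[G:H]=2}D_m(H)\subset D_{m+1}(G)$.
\end{lemma}
\begin{proof}
Put $V=J[2]$ and $A_m=\mathfrak I^m/\mathfrak I^{m+1}$, with $A_m=0$ for $m<0$. The graded algebra $\bigoplus A_m$ is the quotient of the tensor algebra of $V$ by the single relation
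\[
\omega=\sum_i(a_i\otimes b_i+b_i\otimes a_i)
\]
(see \cite{MPQT}). Contraction with $\omega$ is an isomorphism $V^*\to V$, which we write $\chi\mapsto\chi^\sharp$. Identify $V\otimes A_{m-1}$ with $\Hom(V^*,A_{m-1})$. The kernel of the multiplication map $V\otimes A_{m-1}\to A_m$ then consists of the maps $\chi\mapsto\chi^\sharp r$ with $r\in A_{m-2}$.

We claim that if $v,v'\in V$ are independent and $vr+v'r'=0$ with $r,r'\in A_l$, then $r=r'=0$. Indeed, $v\otimes r+v'\otimes r'$ is the map $\chi\mapsto\chi^\sharp r''$ for some $r''\in A_{l-1}$. As $\dim V\geq4$, some nonzero $\chi$ kills both $v$ and $v'$, and so $\chi^\sharp r''=0$. By induction on $l$ we get $r''=0$. This proves the claim.

Now let $\gamma$ lie in the intersection. Let $f\in A_m$ be the class of $\gamma-1$, and lift $f$ to $\phi\in\Hom(V^*,A_{m-1})$. Let $\chi\in V^*$ be nonzero, and let $H$ be the corresponding subgroup of index $2$. Since $\gamma\in D_m(H)$, the element $f$ is a sum of products of $m$ elements of $\Ker\chi$. In particular $f$ has a lift which vanishes at $\chi$. Hence $\phi(\chi)=\chi^\sharp r_\chi$ for some $r_\chi\in A_{m-2}$.

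For distinct nonzero $\chi$ and $\chi'$, the linearity of $\phi$ gives
\[
\chi^\sharp(r_\chi+r_{\chi+\chi'})+\chi'^\sharp(r_{\chi'}+r_{\chi+\chi'})=0.
\]
By the claim, $r_\chi$ is independent of $\chi$. So $\phi$ lies in the kernel of multiplication, and $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:depth}]
Define open characteristic subgroups of $G$ by $N_1=D_2(G)$ and
\[
N_n=N_{n-1}\cap\bigcap_{[G:H]=2^{n-2}}D_3(H)\qquad(n\geq2).
\]
We show by induction that $\Omega_n$ is the fixed field of $N_n$.

Let $H$ have index $2^{n-2}$. We first check that $N_{n-1}\subset D_2(H)$. This is clear for $n=2$. For $n>2$, choose a subgroup $H'$ in which $H$ has index $2$. Each character $H\to\Z/2\Z$ induces a homomorphism from $H'$ to the dihedral group $\Z/2\Z\wr\Z/2\Z$. Since $D_3$ of this dihedral group is trivial, $N_{n-1}\subset D_3(H')\subset D_2(H)$.

The functions $F_{\lambda,\eta,\eta'}$ of the cover attached to $H$ are fixed by $D_2(H)$. So they lie in $\Omega_{n-1}$. Lemma \ref{lemma:closed}, applied to each of these covers, completes the induction. Since $N_n$ is characteristic, the corresponding pointed cover descends to $K$.

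It remains to show that
\[
\bigcap_{[G:H]=2^{n-2}}D_3(H)\subset D_{n+1}(G).
\]
This is trivial for $n=2$. Every subgroup $G'$ of index $2$ in $G$ is the pro-$2$ fundamental group of a curve of genus at least $2$. So for $n>2$ we may assume inductively that the left side lies in $D_n(G')$ for every such $G'$. Lemma \ref{lemma:zassenhaus} finishes the proof.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Hyperelliptic curves}\label{subsec:hyp}
We recover the formula of \cite[Theorem 2(2)]{dogra1}. Let $X$ be given by $y^2=f(x)$ with $f$ of odd degree. Let $o=\infty$, and let $b$ be a non-Weierstrass point. For a root $\alpha$ of $f$, put $c_\alpha=x(b)-\alpha$ and $\eta_\alpha=[(\alpha,0)-\infty]$. Let $u_\alpha$ be the normalised square root of $(x-\alpha)/c_\alpha$.

For distinct roots $\alpha$ and $\beta$, formula \eqref{eqn:hyp} shows that one of the normalised functions $F=F_{\lambda,\eta_\alpha,\eta_\beta}$ satisfies
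\[
F^{-1}=\frac{\sqrt{c_\alpha}\,u_\alpha+\sqrt{c_\beta}\,u_\beta}{\sqrt{c_\alpha}+\sqrt{c_\beta}},\qquad
F=\frac{\sqrt{c_\alpha}\,u_\alpha-\sqrt{c_\beta}\,u_\beta}{\sqrt{c_\alpha}-\sqrt{c_\beta}}.
\]
If $w$ is its normalised square root, then
\[
(w+w^{-1})^2=F+2+F^{-1}=2\left(1+\frac{c_\alpha u_\alpha-c_\beta u_\beta}{\beta-\alpha}\right).
\]
The right side is Dogra's function. Its square root $w+w^{-1}$ takes the value $2$ at the base point, so it is defined over the field of definition of $\{\alpha,\beta\}$. It transforms by $\varepsilon_{\eta_\alpha,\eta_\beta}$. So any nonzero value of the right side gives the $\{\alpha,\beta\}$-component of the Kummer class.

\subsection{A determinantal formula}\label{subsec:det}
On any curve, the functions $F_{\lambda,\eta,\eta'}$ can be evaluated by linear algebra. Fix a divisor $E$ of degree $m\geq g$, and define
\[
a:X^m\to J,\qquad(P_1,\ldots,P_m)\mapsto[E-P_1-\cdots-P_m].
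\]
For a divisor $C$ of degree $g-1$, choose a basis $s_1,\ldots,s_m$ of $H^0(X,\cO(C+E))$, and put $\delta_C=\det(s_i(P_l))$.

\begin{proposition}\label{prop:det}
Let $\Lambda$, $B$ and $B'$ be divisors in the classes $\lambda$, $\eta$ and $\eta'$. Then, up to a constant,
\[
F_{\lambda,\eta,\eta'}\circ a=\frac{\delta_\Lambda\,\delta_{\Lambda+B+B'}}{\delta_{\Lambda+B}\,\delta_{\Lambda+B'}}.
\]
\end{proposition}
\begin{proof}
Restriction of sections of $\cO(C+E)$ to the divisor $\sum P_l$ computes the cohomology of $\cO(C+E-\sum P_l)$. So its determinant defines $a^*\Theta_{[C]}$. The determinant of $\cO_{\sum P_l}\to\bigoplus\cO_{P_l}$ defines the sum $\Delta$ of the diagonals of $X^m$. Therefore
\begin{equation}\label{eqn:delta}
\dv\delta_C=a^*\Theta_{[C]}+\Delta-\sum_l\mathrm{pr}_l^*(C+E).
\end{equation}
In the stated ratio, all terms other than the theta divisors cancel.
\end{proof}

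\subsection{Plane quartics}
Let $X$ be a smooth plane quartic, and take $o=b$. The odd elements of $\cT$ are the contact divisors $\beta$ of the $28$ bitangents. Four of them form a plane $A$ exactly when their sum is cut out by a conic $Q_A$. In other words, $A$ is a syzygetic quadruple.

For each $\beta$, choose a basis $s_1,\ldots,s_4$ of the quadratic forms vanishing on $\beta$. For points $P_1,\ldots,P_4$ of $X$, given in homogeneous coordinates, put
\[
\delta_\beta=\det(s_i(P_l)),\qquad
\nu=\prod_{i<j<l}\det(P_i,P_j,P_l),\qquad
\Psi_A=\frac{\prod_{\beta\in A}\delta_\beta}{\nu^2\prod_lQ_A(P_l)}.
\]
Then $\Psi_A$ is a symmetric rational function on $X^4$.

Take $E$ to be a canonical divisor in \S\ref{subsec:det}. The divisor of $\nu$ is $2\Delta+C$, where $C$ is supported on the locus where three of the points are collinear. By \eqref{eqn:delta},
\[
\dv\Psi_A=\sum_{\beta\in A}a^*\Theta_\beta-2C.
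\]
The image of $C$ in $J$ is the surface $X-X$, and the general fibre of $\Sym^4X\to J$ is a projective line. So $\Psi_A$ descends to a function on $J$. Its divisor is $\sum_{\beta\in A}\Theta_\beta-2\Sigma$, where $\Sigma$ is a multiple of $X-X$.

The divisor $\Sigma$ differs from $2\Theta_\beta$ by a $2$-torsion class. Hence $[2]^*\Sigma$ is linearly equivalent to $2D$, with $D$ as in \S\ref{subsec:class}. It follows that
\[
\xi_A\equiv c_A\,\Psi_A(P_1,P_2,P_3,P_4)\pmod{K^{\times2}},\qquad h=K_X-[P_1+P_2+P_3+P_4],
\]
whenever none of the factors defining $\Psi_A$ vanishes. The constant $c_A$ does not depend on $z$; it is fixed by the normalisation at the origin.

\subsection{The Galois action on $\Gamma$}
Over $K(\cT)$, the Galois group acts trivially on $J[2]$, and hence on $M$. So each $\sigma\in\Gal(K(\cT))$ acts on $\Gamma$ by $\gamma\mapsto\gamma\cdot\tau_\sigma(\overline\gamma)$, for a homomorphism $\tau_\sigma:J[2]\to M$. This is a mod $2$ version of the Johnson homomorphism, whose relation to the Ceresa cycle is studied in \cite{BLLS}.

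For $z=b$, the torsor of Proposition \ref{prop:torsor} is $\Gamma$ itself. Taking $h=\zeta\in J[2]$, we find that the character $\sigma\mapsto\varepsilon_{\eta,\eta'}(\tau_\sigma(\zeta))$ is the Kummer character of
\[
F_{\lambda,\eta,\eta'}(\zeta)/F_{\lambda,\eta,\eta'}(0).
\]
Thus, over $K(\cT)$, the Galois action on $\Gamma$ is given for every curve by square roots of ratios of eight theta values.

\end{document}
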